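\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\def\bR{{\mathbb R}}
\def\bP{{\mathbb P}}
\def\bZ{{\mathbb Z}}
\def\bE{{\mathbb E}}
\def\bM{{\mathbb M}}
\def\calA{{\mathcal A}}
\def\calE{{\mathcal E}}
\def\calG{{\mathcal G}}
\def\calL{{\mathcal L}}
\def\proofof#1{\medskip{\noindent\bf Proof of #1.}}
\def\done{\hfill$\square$\medskip}

\begin{document}

\title[On the memory of competition interfaces]{On the memory of competition interfaces and second-class particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a rarefaction front, the interface between two growing crystals selects a random direction, and a second-class particle selects a random speed. We prove that nothing else is remembered forever. In the exponential corner growth model with finitely many types, the directions of the competition interfaces generate the tail $\sigma$-field. In particular, the Poisson boundary of the totally asymmetric exclusion process with one second-class particle is the speed of that particle. In the multi-type exclusion process with any nonzero asymmetry, the tail $\sigma$-field is generated by the speed process. The proofs rest on a zero-one law for the exceptional directions of last-passage percolation and on a comparison of entropy productions.
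\end{abstract}

\maketitle

\section{Introduction}
When two crystals grow side by side from a common substrate, the line along which they touch is called the \emph{competition interface}. Its large scale behavior depends on the shape of the substrate, as Derrida and Dickman \cite{dd} observed numerically. For some substrates the interface has an asymptotic direction that changes from sample to sample. Ferrari and Pimentel \cite{fp} and Ferrari, Martin and Pimentel \cite{fmp} proved this for the corner growth model, and Coletti and Pimentel \cite{cp} proved it for two polynuclear growth (PNG) droplets. The mechanism is the one found by Ferrari and Kipnis \cite{fk} and Mountford and Guiol \cite{mg} in the exclusion process: a second-class particle placed in a rarefaction front picks one characteristic at random and follows it.

Much has since been learned about these random limits. Cator and Pimentel \cite{cap} expressed their law for general initial data. Amir, Angel and Valk\'o \cite{aav} introduced the \emph{speed process}, which records the speeds of infinitely many classes of particles, and Aggarwal, Corwin and Ghosal \cite{acg} constructed it in the partially asymmetric case. Janjigian, Rassoul-Agha and Sepp\"al\"ainen \cite{jrs} identified the directions of competition interfaces with the exceptional directions of last-passage percolation, and Rahman and Vir\'ag \cite{rv} obtained scaling limits of the interfaces.

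These results show that an accident in the first few steps of the growth remains visible forever, through the direction. Here we ask whether anything else remains visible. A late configuration is an exact microscopic profile, and changing a single early waiting time can alter this profile for all time over a macroscopic region. So there is plenty of room for more information. In the language of Markov processes, the problem is to determine the tail $\sigma$-field, and with it the bounded harmonic functions, that is, the Poisson boundary. As far as we know this had not been done for any of the models above. (For finitely many particles with long-range swaps, the information retained about the initial order has been studied by Lee \cite{l}.) We solve the problem for the corner growth model and for the multi-type exclusion process: the directions, or speeds, carry all the information.

Throughout, a \emph{tail variable} is a bounded measurable function of the trajectory which, for every $t$, depends only on the trajectory after time $t$.

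\subsection{Corner growth with several types}
Write $x=(x(1),x(2))$ for the sites of $\bZ^2$, ordered coordinatewise. The substrate is a decreasing set $\Gamma_0\subset\bZ^2$ bounded by a doubly infinite down-right path. Reading a down step as a particle and a right step as a hole, we obtain a configuration in $\{0,1\}^\bZ$. We assume that it has asymptotic densities $\rho_\ell$ on the left and $\rho_r$ on the right, with
\[
0\leq\rho_r<\rho_\ell\leq1\,.
\]
Let $(\omega_x)_{x\in\bZ^2}$ be independent exponential weights of rate $1$, with law $\bP$. Set $G=0$ on $\Gamma_0$ and
\[
G(x)=\omega_x+\max\{G(x-e_1),G(x-e_2)\}\quad\mbox{ for }x\notin\Gamma_0\,.
\]
The crystal at time $t$ is $\Gamma_t=\{G\leq t\}$. An \emph{interface} is a path $(\varphi_n)_{n\geq0}$ such that $\varphi_0+e_1,\varphi_0+e_2\notin\Gamma_0$, and $\varphi_{n+1}$ is whichever of $\varphi_n+e_1$, $\varphi_n+e_2$ has the smaller value of $G$.

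Choose $m$ maximal sites of $\Gamma_0$. They divide its boundary into $m+1$ arcs, which we regard as different materials. The interfaces $\varphi^1,\dots,\varphi^m$ issued from these sites separate the regions conquered by the materials \cite{fp,fmp}. Let $\varphi^i(t)$ be the last site of $\varphi^i$ in $\Gamma_t$. Then
\begin{equation}\label{process}
\big(\Gamma_t,\varphi^1(t),\dots,\varphi^m(t)\big)_{t\geq0}
\end{equation}
is a Markov process, which records the surface of the crystal and the types along it.

We say that an up-right path $(x_n)$ has \emph{direction} $\rho\in(0,1)$ if $x_n(2)/x_n(1)\to\rho^2/(1-\rho)^2$. Let $\calE$ be the event that each $\varphi^i$ has a direction $\Theta_i\in(\rho_r,\rho_\ell)$.

\begin{theorem}\label{growth}
For every tail variable $F$ of the process \eqref{process} there is a Borel function $f$ such that, almost surely on $\calE$,
\[
F=f(\Theta_1,\dots,\Theta_m)\,.
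\]
\end{theorem}

\begin{remark}\label{full}
If the substrate is a finite perturbation of the complement of a quadrant, then $\bP(\calE)=1$ by \cite{fp} and the Markov property. By \cite{fmp}, the same holds for $m=1$ and almost every substrate whose steps on the two sides of the chosen site are independent with densities $\rho_\ell$ and $\rho_r$. In these cases the tail $\sigma$-field equals $\sigma(\Theta_1,\dots,\Theta_m)$ up to null sets.
\end{remark}

\subsection{Last-passage set-up and exceptional directions}
For $x\leq y$ let $L(x,y)$ be the largest total weight of an up-right path from $x$ to $y$, the weight of $y$ being excluded. The maximizing path, or \emph{geodesic}, is almost surely unique. A \emph{ray} is an infinite up-right path whose finite segments are geodesics. Let $\Xi=\Xi(\omega)$ be the set of $\rho\in(0,1)$ for which there are two disjoint rays with direction $\rho$. This set is countable and dense, and a fixed $\rho$ belongs to it with probability zero \cite{jrs}. Kolmogorov's zero-one law therefore says nothing about the environment in these directions. We show that its conclusion holds there nevertheless.

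\begin{theorem}\label{zeroone}
Let $\Phi(\omega,\rho_1,\dots,\rho_m)$ be a bounded Borel function which is unchanged when finitely many weights are modified. There is a deterministic Borel function $f$ such that, almost surely,
\[
\Phi(\omega,\rho_1,\dots,\rho_m)=f(\rho_1,\dots,\rho_m)\quad\mbox{ for all }\rho_1,\dots,\rho_m\in\Xi(\omega)\,.
\]
\end{theorem}

This is a counterpart, for exceptional directions, of the indistinguishability of infinite percolation clusters proved by Lyons and Schramm \cite{ls}.

\subsection{Exclusion processes and second-class particles}
Fix $q\in[0,1)$. For a real sequence $y$, let $s_iy$ be obtained by exchanging $y_i$ and $y_{i+1}$. Let $R_i$ be the Markov kernel that performs this exchange with probability $1$ if $y_i<y_{i+1}$, and with probability $q$ if $y_i>y_{i+1}$. The multi-type asymmetric simple exclusion process (ASEP) has generator
\[
\calL=\sum_{i\in\bZ}(R_i-1)\,.
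\]
The case $q=0$ is the totally asymmetric process (TASEP). When the entries take three values, these are called, in increasing order, first-class particles, second-class particles and holes.

Consider the TASEP with a single second-class particle, and let $V$ be its asymptotic speed. The \emph{step} configuration has this particle at the origin, first-class particles to its left and holes to its right. Let $S$ be the countable set of configurations that can be reached from the step.

\begin{corollary}\label{second}
{\rm(i)} Put the second-class particle at the origin and fill the other sites independently, with densities $\rho_\ell>\rho_r$ on its left and right. For almost every such initial configuration, the tail $\sigma$-field of the TASEP equals $\sigma(V)$ up to null sets.

{\rm(ii)} The bounded harmonic functions of the TASEP $(\xi_t)$ on $S$ are exactly the functions $\xi\mapsto\bE_\xi f(V)$, with $f$ bounded and Borel. For $\xi,\xi'\in S$,
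\[
\lim_{t\to\infty}\big\|\bP_\xi(\xi_t\in\cdot)-\bP_{\xi'}(\xi_t\in\cdot)\big\|_{TV}=\big\|\bP_\xi(V\in\cdot)-\bP_{\xi'}(V\in\cdot)\big\|_{TV}\,.
\]
\end{corollary}

\begin{remark}
Start from the step. Given that the first jump of the second-class particle is to the right (left), $V$ has density $(1+v)/2$ (respectively $(1-v)/2$) on $[-1,1]$; this follows from \eqref{sym} below and the two-point law in \cite{aav}. So an observer who sees the whole configuration at a late time can guess the first jump with limiting probability $3/4$ and no more. The sign of the position of the particle already achieves this.
\end{remark}

Now give every particle its own class. Let $\pi_t(x)$ be the class at site $x$ at time $t$, and let $X_i(t)=\pi_t^{-1}(i)$ be the position of class $i$. We write $\bP_\sigma$ for the law of the process started from a finitely supported permutation $\sigma$ of $\bZ$. Under $\bP_{\rm id}$ the limits
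\[
U_i=\lim_{t\to\infty}\frac{X_i(t)}{t}
\]
exist almost surely and are uniform on $[q-1,1-q]$, by Theorem 1.1 of \cite{acg}. The sequence $U=(U_i)_{i\in\bZ}$ is the speed process.

\begin{theorem}\label{asep}
Let $0\leq q<1$. For every tail variable $F$ of $(\pi_t)_{t\geq0}$ there is a Borel function $f$ such that $F=f(U)$ almost surely under every $\bP_\sigma$. Consequently,
\[
\lim_{t\to\infty}\big\|\bP_\sigma(\pi_t\in\cdot)-\bP_{\sigma'}(\pi_t\in\cdot)\big\|_{TV}=\big\|\bP_\sigma(U\in\cdot)-\bP_{\sigma'}(U\in\cdot)\big\|_{TV}\,.
\]
\end{theorem}

Theorem \ref{asep} does not contain Corollary \ref{second}, since it only says that a tail variable of the one-particle system is a function of all the speeds. We have not proved Corollary \ref{second} for $q>0$, nor the analogue of Theorem \ref{growth} for the PNG model.

\subsection*{Overview}
In Section \ref{Sstat} we prove Theorem \ref{zeroone}. Deleting a distant column of weights shows that $\Phi$ is translation invariant, and a renewal structure then provides ergodicity. In Section \ref{Sfan} we slowly distort time to turn one early history into another with the same directions, at a bounded cost in entropy. This reduces Theorem \ref{growth} to Theorem \ref{zeroone}. Section \ref{Sasep} can be read independently. There we prove Theorem \ref{asep} by showing that no entropy production is lost when positions are replaced by speeds.

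\section{Stationary growth and exceptional directions}\label{Sstat}

\subsection{Busemann functions}
We use the following known facts. For (B1) and (B3) see Fan and Sepp\"al\"ainen \cite[Sections 2.1 and 3]{fs}, where the lattice is reflected. For (B2) see \cite[Sections 1.3 and 3]{jrs}, which builds on \cite{fp} and on Coupier \cite{c}.

\smallskip
(B1) For fixed $\rho$, the limit $B^\rho(x,y)=\lim_n[L(x,v_n)-L(y,v_n)]$ along sequences with direction $\rho$ exists almost surely and does not depend on the sequence. Along any down-right path, the increments $B^\rho(x,x+e_1)$ and $B^\rho(x,x+e_2)$ are independent exponentials of rates $1-\rho$ and $\rho$. The former are nondecreasing and the latter nonincreasing in $\rho$. Right and left limits along the rationals define $B^{\rho\pm}$ for all $\rho$. Almost surely, each $B=B^{\rho\pm}$ satisfies
\[
B(x,y)+B(y,z)=B(x,z)\,,\qquad \min_{i}B(x,x+e_i)=\omega_x\,,
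\]
so that $B\geq L$, and each $\rho\mapsto B^{\rho+}(x,y)$ is a step function on compact subsets of $(0,1)$. We write $I_x(\rho\pm)=B^{\rho\pm}(x,x+e_1)$.

\smallskip
(B2) Almost surely, for all $x$, $\rho$ and both signs, the path $\gamma_x^{\rho\pm}$ that follows the smaller increment of $B^{\rho\pm}$ is a ray from $x$ with direction $\rho$, along which $L=B^{\rho\pm}$. Rays with the same $\rho$ and sign coalesce. There are no other rays, except horizontal and vertical half-lines. Finally, $\Xi=\{\rho:B^{\rho+}\neq B^{\rho-}\}$.

\smallskip
(B3) For $\alpha<\alpha'$ and $r\in\bZ$, the sequence $(I_{(-j,r)}(\alpha),I_{(-j,r)}(\alpha'))_{j\in\bZ}$ has the law of $(S_j,S_j+E_j)_{j\in\bZ}$. Here $S_j$ is the service time of customer $j$ in a stationary $M/M/1$ queue with service rate $1-\alpha$ and arrival rate $1-\alpha'$, and $E_j$ is the idle time of the server just before this customer arrives.

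\smallskip
The \emph{level} of $x$ is $x(1)+x(2)$. By a \emph{cone} we mean the set of sites of the open quadrant whose direction from the origin lies in a given compact interval of $(0,1)$.

\begin{lemma}\label{cone}
Suppose that $\omega$ and $\omega'$ have unique geodesics, satisfy {\rm(B2)}, and agree at all but finitely many sites of a cone $C$. Every $\omega$-ray with direction $\rho$ interior to $C$ is eventually an $\omega'$-ray. In particular, for such $\rho$, we have $\rho\in\Xi(\omega)$ if and only if $\rho\in\Xi(\omega')$.
\end{lemma}

\proofof{Lemma \ref{cone}} Take two $\omega'$-rays with directions interior to $C$, one on each side of $\rho$. From some level on, the given ray lies between them, and $\omega=\omega'$ on the closed region that they bound. By uniqueness, an $\omega'$-geodesic between two points of this region stays in it. Hence the far segments of the given ray are also optimal for $\omega'$. \done

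Define a measure on pairs $(\omega,\rho)$ by
\[
\int g\,d\bM=\bE\sum_{\rho\in\Xi(\omega)}g(\omega,\rho)\,.
\]
It is invariant under translations of $\omega$. A property holds $\bM$-almost everywhere exactly when, almost surely, it holds for all $\rho\in\Xi$. Call $x$ \emph{active} if $I_x(\rho+)>I_x(\rho-)$. Let $A_x$ be the set of pairs for which $x$ is active, and let $\calA_r=\bigcup_jA_{(j,r)}$. Let $\calG_r$ be generated by $\rho$ and the sequence
\[
Y^r_j=\big(I_{(-j,r)}(\rho-),\,I_{(-j,r)}(\rho+),\,(\omega_{(-j,l)})_{l<r}\big)\,,\qquad j\in\bZ\,.
\]
For $B=B^{\rho\pm}$, (B1) and (B2) give
\[
B((i,r),0)=\max_{j\geq i}\big\{\omega_{(i,r)}+\dots+\omega_{(j,r)}+B((j,r+1),0)\big\}\,.
\]
So the increments of $B$ on a row, together with the weights below it, determine all increments below it. It follows that, up to null sets, $\calG_r\subset\calG_{r+1}$, $\calA_r\subset\calA_{r+1}$, and the sets $A_x$ cover the whole space.

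The renewal structure in the next lemma is essentially the one found in \cite[Section 5]{jrs}.

\begin{lemma}\label{blocks}
Under the restriction of $\bM$ to $A_{(0,r)}$, the marginal of $\rho$ is $d\rho/(1-\rho)$. Given $\rho$, the active sites cut $Y^r$ into a doubly infinite i.i.d.\ sequence of finite blocks.
\end{lemma}

\proofof{Lemma \ref{blocks}} The weights below row $r$ are independent of the Busemann functions on that row, so we may ignore them. In (B3), $E_0>0$ has probability $(\alpha'-\alpha)/(1-\alpha)$. Given this event, cut the sequence just before each $j$ with $E_j>0$. The blocks are the busy periods, each with its preceding idle time, and they are i.i.d.\ by lack of memory. As $\alpha,\alpha'\to\rho$, their law converges to that of a block for the queue with both rates $1-\rho$, whose busy periods are almost surely finite.

Divide a compact interval into $2^n$ equal cells $[\alpha,\alpha']$. Take a bounded continuous function of $\alpha$ and of finitely many terms of the sequence in (B3), and sum it over the cells with $I_{(0,r)}(\alpha')>I_{(0,r)}(\alpha)$. By the step property, this converges almost surely to the corresponding sum over the jumps of $I_{(0,r)}$. It is dominated by a multiple of the number of jumps, which has finite mean by monotone convergence. Taking expectations and using the first paragraph proves the lemma. \done

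For $B=B^{\rho\pm}$ and $u\leq y$, define the \emph{deficit} $d(y)=B(u,y)-L(u,y)$. Since $B\geq L$, it is nonnegative, and nondecreasing along geodesics from $u$.

\begin{lemma}\label{deficit}
Almost surely, for all $u$, $\rho$ and both signs, $\gamma_u^{\rho\pm}$ is the only ray from $u$ along which the deficit is bounded.
\end{lemma}

\proofof{Lemma \ref{deficit}} On the two half-lines $d$ grows linearly, by monotonicity and the law of large numbers at rational parameters. Any other ray different from $\gamma_u^{\rho\pm}$ follows a Busemann function $B'\neq B$. Given $x$, take $y$ on this ray and on the $B'$-ray from $x$. Then $B(x,y)\geq L(x,y)=B'(x,y)$, so
\[
d(y)=(B-B')(u,y)\geq(B-B')(u,x)\,.
\]
The horizontal increments of $B-B'$ have a constant sign. On some row their sums over both half-rows diverge: by the law of large numbers if the two directions differ, and by Lemma \ref{blocks} if they agree. Thus the right side is unbounded above in $x$. \done

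\subsection{Deleting a column}
For $k\geq2$ define $\omega^k_x=\omega_x$ if $x(1)<k$, and $\omega^k_x=\omega_{x+e_1}$ if $x(1)\geq k$. This environment has law $\bP$. The next lemma says that deleting a distant column usually preserves the exact location of a jump of $I_0$.

\begin{lemma}\label{delete}
For $\bM$-almost every $(\omega,\rho)\in A_0$, the set of $k$ with $(\omega^k,\rho)\in A_0$ has density one.
\end{lemma}

\proofof{Lemma \ref{delete}} Let $Z_k$ be the total weight collected in column $k$ by the four rays $\gamma_u^{\rho\pm}$, $u\in\{0,e_1\}$. They pass column $n$ in $O(n)$ steps, and passage times grow at most linearly, so $\sum_{k\leq n}Z_k=O(n)$. It is therefore enough to show that $(\omega^k,\rho)\in A_0$ eventually, along any sequence of $k$ on which $Z_k$ is bounded.

Fix $u$ and a sign, and put $b(y)=B^{\rho\pm}(y,0)$. On $\{y(1)\geq k\}$ the corresponding function for $\omega^k$ is $b(y+e_1)$, up to an additive constant. Let $\gamma$ and $\gamma^k$ be the corresponding rays from $u$ in $\omega$ and $\omega^k$, and let $z$ and $z'$ be their first sites in column $k$. For $y\geq u$ in this column put
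\[
Q(y)=L(u,y-e_1)+\omega_{y-e_1}\,,
\]
which is the same in both environments. Then $Q(z)+b(z)=b(u)$, and $z'$ maximizes $Q(y)+b(y+e_1)$. Since $b$ is decreasing, and drops by at most $Z_k$ while $\gamma$ goes from $z$ to column $k+1$, we have $b(z)-b(z+e_1)\leq Z_k$. Hence
\[
Q(z')+b(z')\geq Q(z')+b(z'+e_1)\geq Q(z)+b(z+e_1)\geq b(u)-Z_k\,.
\]
As $b(z'-e_1)\geq\omega_{z'-e_1}+b(z')$, this gives $d(z'-e_1)\leq Z_k$.

The part of $\gamma^k$ before column $k$ is thus an $\omega$-geodesic with deficit at most $Z_k$. By compactness and Lemma \ref{deficit}, along our sequence $\gamma^k$ agrees with $\gamma$ on longer and longer initial segments. If $p$ is the point where the rays from $0$ and $e_1$ merge, then $I_0(\rho\pm)=L(0,p)-L(e_1,p)$. So both $I_0(\rho+)$ and $I_0(\rho-)$ are eventually the same for $\omega^k$ as for $\omega$. \done

\proofof{Theorem \ref{zeroone}} \emph{Localization.} Let $J_1,\dots,J_m$ be disjoint compact intervals, and choose disjoint cones $C_j$ with $J_j$ interior to $C_j$. By Lemma \ref{cone}, $\Xi\cap J_j$ is almost surely a function of the weights in $C_j$. Condition on the weights in $\bigcup_jC_j$ and apply Kolmogorov's law to the remaining weights, for each of the countably many exceptional tuples in $J_1\times\dots\times J_m$. For these tuples we may thus replace $\Phi$ by its average over the weights outside the cones. This average is again unchanged by finite modifications.

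\emph{Translation invariance for $m=1$.} Let $\tau$ be the shift $(\tau\omega)_x=\omega_{x-e_1}$, and put $\Phi'(\omega,\rho)=\Phi(\tau\omega,\rho)$. The set $A=A_0\cap\{\rho\in J_1\}$ has finite measure. Since $\tau\omega^k$ and $\omega$ agree at all but finitely many sites of $C_1$, the localized function satisfies
\[
\Phi'(\omega^k,\rho)=\Phi(\omega,\rho)\,.
\]
Given $\delta>0$, choose a bounded function $g$ of $\rho$ and finitely many weights such that $\int_A|\Phi'-g|\,d\bM<\delta$. For large $k$ we have $g(\omega^k,\rho)=g(\omega,\rho)$. Using that $\omega^k$ has law $\bP$, we get
\[
\int_A|\Phi-g|\,d\bM\leq\delta+\|\Phi-g\|_\infty\,\bM\{(\omega,\rho)\in A:(\omega^k,\rho)\notin A\}\,.
\]
By Lemma \ref{delete} and bounded convergence, the last term tends to zero in the Ces\`aro sense. Hence $\Phi=\Phi'$ almost everywhere on $A$. The interval $J_1$ was arbitrary, and the argument applies to every translate of $\Phi$. So the original $\Phi$ is $\tau$-invariant $\bM$-almost everywhere.

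\emph{Ergodicity for $m=1$.} On $\calA_r$ the measure $\bM$ is $\sigma$-finite on $\calG_r$. Let $\Phi_r$ be the conditional expectation of $\Phi$ given $\calG_r$ on this set. It is $\tau$-invariant. Its restriction to $A_{(0,r)}$ is therefore invariant under the shift of the i.i.d.\ blocks of Lemma \ref{blocks}. Consequently $\Phi_r=f_r(\rho)$ on $A_{(0,r)}$, for some Borel $f_r$, and by invariance on all of $\calA_r$.

For $r\geq x(2)$, the set $A_x$ belongs to $\calG_r$ and is contained in $\calA_r$. The $\calG_r$ increase to the full $\sigma$-field. Martingale convergence, with $\rho$ restricted to a compact interval, gives $f_r(\rho)\to\Phi$ almost everywhere on $A_x$. So $f=\limsup_rf_r$ works.

\emph{General $m$.} Tuples with a repeated entry are covered by induction, and the others by countably many products $J_1\times\dots\times J_m$ as above. After localization, the relevant measure is $\bM_1\otimes\dots\otimes\bM_m$, where $\bM_j$ is defined like $\bM$ from the weights in $C_j$ and the set $\Xi\cap J_j$. Replace each $\bM_j$ by an equivalent probability measure, and let $\Pi_j$ denote conditional expectation given $\rho_j$ in the $j$-th factor. The case $m=1$, applied with the other factors frozen, gives $\Phi=\Pi_j\Phi$. Hence $\Phi=\Pi_1\cdots\Pi_m\Phi$, which is a function of $(\rho_1,\dots,\rho_m)$. \done

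\section{Rarefaction front}\label{Sfan}

\subsection{Enclosing an interface}
Call the minimal sites of $\bZ^2\setminus\Gamma_0$ \emph{roots}. Every other site $x\notin\Gamma_0$ has a \emph{parent}, namely whichever of $x-e_1$, $x-e_2$ has the larger value of $G$. A \emph{branch} is an infinite path in which each site is the parent of the next. Branches are rays.

We draw interfaces shifted by $(\frac12,\frac12)$. Then \emph{an interface never crosses an edge joining a site to its parent}. Indeed, a step from $x$ to $x+e_1$ crosses the edge from $x+e_1$ to $x+e_1+e_2$, and it is taken only when the parent of $x+e_1+e_2$ is $x+e_2$. The other case is symmetric. This duality, and the use of rays to enclose interfaces, come from \cite{fp,fmp}.

\begin{lemma}\label{enclose}
Almost surely, the following hold for all $\rho\in(\rho_r,\rho_\ell)$.
\begin{enumerate}
\item Every ray with direction $\rho$ is eventually a branch.
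\item If an interface has direction $\rho$, then it eventually runs between $\gamma_0^{\rho-}$ and $\gamma_0^{\rho+}$, and $\rho\in\Xi$.
\item Any two interfaces with direction $\rho$ coalesce.
\end{enumerate}
\end{lemma}

\proofof{Lemma \ref{enclose}} The roots lie on a translate of the boundary path. Fix a site $o$ on this translate and put $b^{\alpha\pm}(y)=B^{\alpha\pm}(y,o)$. Take rationals $\rho_r<\alpha_1<\rho<\alpha_2<\rho_\ell$. By (B1), the asymptotic drifts of $b^{\alpha_1}$ along the right half of the path, and of $b^{\alpha_2}$ along the left half, are
\[
\frac{\rho_r}{\alpha_1}-\frac{1-\rho_r}{1-\alpha_1}<0\quad\mbox{ and }\quad\frac{1-\rho_\ell}{1-\alpha_2}-\frac{\rho_\ell}{\alpha_2}<0\,.
\]
By monotonicity, $b^{\alpha\pm}\to-\infty$ at both ends, uniformly in $\alpha\in(\alpha_1,\alpha_2)$. So $b=b^{\alpha\pm}$ attains its maximum over $\bZ^2\setminus\Gamma_0$, and its maximizers are roots in a finite set that does not depend on $\alpha$. Let $u$ be the leftmost maximizer and put $\beta^{\alpha\pm}=\gamma_u^{\alpha\pm}$. For $x$ on this ray and $v\leq x$ outside $\Gamma_0$,
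\[
L(v,x)\leq b(v)-b(x)\leq b(u)-b(x)=L(u,x)\,.
\]
Thus $G(x)=L(u,x)+\omega_x$, and $\beta^{\alpha\pm}$ is a branch. Together with (B2) this proves (1).

An interface with direction $\rho$ cannot cross $\beta^{\alpha+}$. For $\alpha>\rho$ it therefore lies below $\beta^{\alpha+}$ at all common levels. By the step property, $\beta^{\alpha+}$ agrees with $\beta^{\rho+}$ on longer and longer initial segments as $\alpha\downarrow\rho$. So the interface lies below $\beta^{\rho+}$, and similarly above $\beta^{\rho-}$. These two rays are then eventually disjoint, and (2) follows.

If two interfaces with direction $\rho$ never meet, there is a site between them at every large level. Its ancestors remain between them down to a fixed level, because the far part of this region contains no root. By compactness a branch runs between the interfaces. It has direction $\rho$, and by (2) it coalesces with neither $\gamma_0^{\rho-}$ nor $\gamma_0^{\rho+}$. This contradicts (B2). \done

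\subsection{Erasing the early history}
Let $\Lambda$ be a finite set, disjoint from $\Gamma_0$, such that $\Gamma_0\cup\Lambda$ is decreasing. Such sets exhaust $\bZ^2\setminus\Gamma_0$. Obtain $\omega'$ from $\omega$ by resampling the weights in $\Lambda$ independently. We regard a tail variable $F$ and the vector $\Theta=(\Theta_1,\dots,\Theta_m)$ as functions of the weights.

\begin{proposition}\label{erase}
Almost surely, if $\omega,\omega'\in\calE$ and $\Theta(\omega)=\Theta(\omega')$, then $F(\omega)=F(\omega')$.
\end{proposition}

The proof uses the fact that, in two dimensions, a bounded shift spread over a large region has bounded cost. This idea goes back to Mermin and Wagner \cite{mw}, and in growth models to Newman and Piza \cite{np}.

\proofof{Proposition \ref{erase}} Let $G,G',G''$ be the occupation times for $\omega$, $\omega'$ and $\omega''=\min(\omega,\omega')$. The law of $\omega''$ is absolutely continuous with respect to $\bP$. With $N=\sum_{x\in\Lambda}(\omega_x+\omega'_x)$ we have $|G-G'|\leq N$ and $G''\leq\min(G,G')$. For $n\geq2N$ put
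\[
\theta(t)=\min\{1,(t/n-1)^+\}\,,\quad a(t)=t+N\theta(t)\,,\quad \bar a(t)=t+N-N\theta(t)\,,
\]
and define $H\geq0$ by
\[
\{H\leq t\}=\{G\leq a(t)\}\cap\{G'\leq\bar a(t)\}\cap\{G''\leq t\}\,,\qquad t\geq0\,.
\]
Then
\begin{equation}\label{ends}
\{H\leq t\}=\{G\leq t\}\ \mbox{ for }t\leq n\,,\qquad\{H\leq t\}=\{G'\leq t\}\ \mbox{ for }t\geq2n\,.
\end{equation}
For $x\notin\Gamma_0$, let $h_x,g_x,g'_x,g''_x$ be the maxima of $H,G,G',G''$ over $\{x-e_1,x-e_2\}$. Then $H$ is the occupation time for the weights $\omega^{(n)}_x=H(x)-h_x$. On $\Gamma_0$, and everywhere if $n<2N$, set $\omega^{(n)}=\omega$.

\emph{The entropy of $\omega^{(n)}$ relative to $\bP$ is bounded in $n$.} We have $\omega^{(n)}=\omega$ on $\Lambda$ by \eqref{ends}. The same is true outside $\Lambda+\bZ_+^2$, where the three occupation times agree. Condition on $\omega$ and $\omega'$ at all these sites, and reveal the other weights one by one in order of level. For each remaining site $x$,
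\[
H(x)\leq t\iff\omega_x\leq\kappa_x(t):=\min\{a(t)-g_x,\ \bar a(t)-g'_x,\ t-g''_x\}\,.
\]
The function $\kappa_x$ is determined by the weights revealed earlier. It is continuous and piecewise linear, and $\kappa_x(h_x)=0$. So, given these weights, $\omega^{(n)}_x$ has hazard rate $\lambda(s)=\kappa_x'(h_x+s)$. Here $|\lambda-1|\leq N/n\leq1/2$, and $\lambda\equiv1$ if $h_x\geq2n$. The entropy of this conditional law relative to the exponential law is
\[
\int_0^\infty(\lambda\log\lambda-\lambda+1)(s)\,e^{-\kappa_x(h_x+s)}\,ds\leq\frac{2N^2}{n^2}\,1\{h_x<2n\}\,.
\]
There are $O(l)$ remaining sites at level $l$. For each of them $h_x\geq g''_x$, and $g''_x$ is at least a sum of $l-O(1)$ of the unconditioned weights. The expected number of remaining sites with $h_x<2n$ is therefore at most $c_\Lambda n^2$. By the chain rule and convexity, the relative entropy of the law of $\omega^{(n)}$ is at most $c=2c_\Lambda\bE N^2$.

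It follows that, for every event $A$,
\[
\bP(\omega^{(n)}\in A)\leq\frac{c+\log2}{\log(1/\bP(A))}\,.
\]
By \eqref{ends}, each coordinate of $\omega^{(n)}$ eventually equals that of $\omega$. Approximating $F$ by functions of finitely many weights, and using the last bound, we obtain
\begin{equation}\label{inprob}
F(\omega^{(n)})\to F(\omega)\quad\mbox{ in probability.}
\end{equation}

\emph{The interfaces keep their directions.} Suppose that $\omega,\omega'\in\calE$ and $\Theta(\omega)=\Theta(\omega')$. Fix $i$ and let $\rho=\Theta_i$. By Lemmas \ref{cone} and \ref{enclose}, there is a level $l$ beyond which the $\omega$-rays $\gamma_0^{\rho\pm}$ are branches for all of $G,G',G''$, and enclose the $i$-th interface of $G$. Since $H$ is the maximum of nondecreasing functions of $G$, $G'$ and $G''$, and has no ties by absolute continuity, these rays are also branches for $H$ beyond level $l$.

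For large $n$, the $i$-th interface of $H$ agrees with that of $G$ until after level $l$. From then on it is trapped between the two rays, so it has direction $\rho$. By \eqref{ends} it is eventually an interface for $G'$, and by Lemma \ref{enclose}(3) it coalesces with the $i$-th interface of $G'$. Hence, for all large $n$, the processes \eqref{process} built from $\omega^{(n)}$ and $\omega'$ agree at all large times, and $F(\omega^{(n)})=F(\omega')$. Now use \eqref{inprob}. \done

\proofof{Theorem \ref{growth}} On $\calE$ we have $\Theta\in\Xi^m$ by Lemma \ref{enclose}, and $\Xi$ does not depend on the weights in $\Lambda$ by Lemma \ref{cone}. Condition on the weights outside $\Gamma_0\cup\Lambda$. Then $\Theta$ takes only countably many values on $\calE$. By Proposition \ref{erase}, two conditionally independent samples with the same $\Theta$ have the same $F$. So the conditional variance of $F$ given $\Theta$ vanishes on $\calE$. This means that $F=\Phi_\Lambda(\omega,\Theta)$ almost surely on $\calE$, where $|\Phi_\Lambda|\leq\|F\|_\infty$ and $\Phi_\Lambda$ does not depend on the weights in $\Gamma_0\cup\Lambda$. The upper limit $\Phi$ of $\Phi_\Lambda$ along an exhaustion is unchanged by finite modifications. Theorem \ref{zeroone} gives $F=\Phi(\omega,\Theta)=f(\Theta)$ almost surely on $\calE$. \done

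\proofof{Corollary \ref{second}} Replace the second-class particle by a hole followed by a particle. By \cite{fp,fmp}, this represents the TASEP as a function of the process \eqref{process} with $m=1$, and $V=1-2\Theta_1$. So (i) follows from Theorem \ref{growth} and Remark \ref{full}.

Starting from the step, each $\xi\in S$ has positive probability at time $1$. Apply (i) to a tail variable $F$ composed with the time shift by $1$. We find that $F=f(V)$ almost surely under every $\bP_\xi$, with a single $f$. If $h$ is bounded and harmonic, the choice $F=\limsup_th(\xi_t)$ gives $h(\xi)=\bE_\xi f(V)$. The converse is the Markov property. Finally, the total variation distance at time $t$ equals the distance between the laws of the trajectories after time $t$. By reverse martingale convergence, this decreases to the distance on the tail $\sigma$-field. \done

\section{Entropy production and the speed process}\label{Sasep}

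In this section $\bP=\bP_{\rm id}$, and $p_t$ is the law of $\pi_t$. The argument is in the spirit of the entropy criteria for random walks on groups \cite{kv,k}, with entropy counted per site as in Holley \cite{h}.

\subsection{Two bounds on the entropy production}
The color-position symmetry \cite[Theorem 2.2]{bb} (see also \cite{aav}) says the following. Applying a finite sequence of the kernels $R_i$ to the identity and inverting the result gives the same law as applying the reversed sequence. Up to time $t$, the bonds whose clocks have not rung cut $\bZ$ into finite intervals, and the clocks are invariant under time reversal. A finitely supported $\sigma$ is obtained from the identity by exchanging increasing pairs at some bonds $i_1,\dots,i_n$. Therefore
\begin{equation}\label{sym}
\bP_\sigma(X(t)\in\cdot)=p_tR_{i_n}\cdots R_{i_1}\,.
\end{equation}
In particular, $X(t)$ has law $p_t$ under $\bP$. Note also that $(\pi_t(i)-i)_{i\in\bZ}$ is a stationary sequence, and that $\bE|\pi_t(0)|=\bE|X_0(t)|\leq2t$.

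Define $\psi:[0,1]\to[-1,\infty]$ by
\[
\psi(w)=w\log\frac{w}{1-w}+q(1-w)\log\frac{1-w}{w}\,.
\]
It is lower semicontinuous, strictly convex, and zero at $w_*=q/(1+q)$. Moreover $\psi(1)=\infty$, and $\psi(0)=\infty$ if $q>0$. For a sequence $y$, let $\hat y$ be obtained by putting $y_0,y_1$ in increasing order. For a finite or infinite random sequence $Y$, put
\[
D(Y)=\bE\big[\psi\big(\bP(Y_0<Y_1\mid\hat Y)\big)\,;\,Y_0\neq Y_1\big]\,.
\]
Let $D_l(Y)=D(Y_{1-l},\dots,Y_l)$. By Jensen's inequality, martingale convergence and Fatou's lemma, $D_l(Y)\uparrow D(Y)$.

Consider a window of $n$ sites with discrete marginal law $\nu$. Let $r(y,y')$ be the expected rate of transitions of the window from $y$ to $y'$. The entropy production is
\begin{equation}\label{production}
\sum_{y,y'}r(y,y')\log\frac{\nu(y)}{\nu(y')}\,.
\end{equation}
It splits into the contributions of $n-1$ interior bonds and two boundary bonds. An interior bond $(i,i+1)$ contributes
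\[
\sum_{y:\,y_i<y_{i+1}}\big(\nu(y)-q\nu(s_iy)\big)\log\frac{\nu(y)}{\nu(s_iy)}\,,
\]
which is the value of $D$ for the window, recentered at that bond.

\begin{lemma}\label{upper}
There is a constant $c$ such that $\int_0^TD(\pi_t)\,dt\leq c\log(2+T)$ for all $T$.
\end{lemma}

\proofof{Lemma \ref{upper}} Let $\nu_t$ be the law of $(\pi_t(1),\dots,\pi_t(n))$ and $H_n(t)$ its entropy. The first moment bound gives $H_n(t)\leq cn\log(2+t)$. Integrate the derivative of $-\nu_t(y)\log\nu_t(y)$ and sum over $y$. This shows that $H_n(T)$ is the integral of \eqref{production} over $[0,T]$. The interchange is legitimate, since $\sum r(y,y')|\log\nu_t(y)|\leq(n+1)H_n(t)$ and the terms with $\log\nu_t(y')$ have a constant sign.

The left boundary bond changes only $y_1$, and its rates satisfy $\sum_{y'}r(y,y')\leq\nu_t(y)$. Let $\zeta(k)=2^{-|k-1|}/3$, a probability on $\bZ$. Using $a\log(a/b)\geq-b$, we see that this bond contributes at least
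\[
\sum r(y,y')\log\frac{r(y,y')}{\nu_t(y')\zeta(y_1)}+\sum r(y,y')\log\zeta(y_1)\geq-1+\bE\log\zeta(\pi_t(1))\geq-c'(1+t)\,.
\]
The right boundary bond obeys the same bound. Among the interior bonds, $n-2l+1$ contribute at least $D_l(\pi_t)$, and the others at least $-1$. Divide by $n$, let $n\to\infty$, and then let $l\to\infty$. \done

\begin{lemma}\label{lower}
$D(U)\geq0$.
\end{lemma}

\proofof{Lemma \ref{lower}} Let $\chi:\bR\to\{1,\dots,k\}$ be nondecreasing, and apply it to sequences entrywise. The process $s\mapsto\chi(\pi_{t+s}/t)$ is Feller with generator $\calL$. For each $s$ it converges in law to $\chi(U)$ as $t\to\infty$, because the $U_i$ have no atoms. So the law of $\chi(U)$ is stationary, as in \cite{aav}, and it is translation invariant. For its marginal $\nu$ on $n$ sites, the sum \eqref{production} vanishes.

Each interior bond contributes at most $D(\chi(U))$. By stationarity the total rate into $y'$ equals the total rate out of it, so $r(y,y')\leq(n+1)\nu(y')$. A boundary bond has total rate at most $1$, and leads from each $y$ to at most $k$ states. It therefore contributes at most
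\[
\sum r(y,y')\log\frac{\nu(y)}{r(y,y')}+\log(n+1)\leq k+\log(n+1)\,.
\]
Letting $n\to\infty$ gives $D(\chi(U))\geq0$. By Jensen's inequality and $\psi\geq-1$,
\[
D(U)\geq D(\chi(U))-\bP\big(U_0\neq U_1,\ \chi(U_0)=\chi(U_1)\big)\,.
\]
The last probability tends to zero as $\chi$ is refined. \done

\subsection{Convergence of likelihood ratios}
Let $v$ be uniform on $[0,1]$ and independent of the process. Put $\tau=vT$ and
\[
Z_T=X(\tau)/\tau\,,\qquad\iota_T=1\{X_0(\tau)<X_1(\tau)\}\,,\qquad W_T=\bE[\iota_T\mid\tau,\hat Z_T]\,.
\]
Then $Z_T\to U$ almost surely in $\bR^\bZ$. Let $\Delta=\{U_0=U_1\}$, an event which need not be null. Define $w=w(\hat U)$ by $w=\bP(U_0<U_1\mid\hat U)$ off $\Delta$, and $w=w_*$ on $\Delta$.

\begin{proposition}\label{ratio}
As $T\to\infty$, $W_T\to w$ in probability. Moreover, $\psi(w)<\infty$ almost surely.
\end{proposition}

\proofof{Proposition \ref{ratio}} We first show that
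\begin{equation}\label{diag}
\bE[\iota_T-q(1-\iota_T)\,;\,\Delta]\to0\,.
\end{equation}
For $j\geq1$,
\[
\frac{d}{dt}\bP(X_j(t)<X_0(t))=\bP(X_j(t)-X_0(t)=1)-q\,\bP(X_j(t)-X_0(t)=-1)\,.
\]
Summing over the value of $X_0(t)$, and using translation invariance and \eqref{sym}, we find
\[
\bP(X_j(t)-X_0(t)=\pm1)=\bP(\pi_t(1)-\pi_t(0)=\pm j)=\bP(X_1(t)-X_0(t)=\pm j)\,.
\]
Sum over $j\leq\epsilon T$ and average over $t\in[0,T]$ to get
\[
0\leq\bE\big[\iota_T-q(1-\iota_T)\,;\,|X_1(\tau)-X_0(\tau)|\leq\epsilon T\big]\leq\epsilon\,.
\]
As $T\to\infty$ this event converges to $\{v|U_1-U_0|\leq\epsilon\}$, which decreases to $\Delta$ as $\epsilon\to0$. This proves \eqref{diag}.

Let $(U,W,\iota)$ be a subsequential limit in law of $(U,W_T,\iota_T)$. By Lemma \ref{upper} and lower semicontinuity, $\bE\psi(W)\leq0$. For bounded continuous $g$ we have $\bE[(\iota_T-W_T)g(\hat Z_T)]=0$, and so $\bE[W\mid\hat U]=\bE[\iota\mid\hat U]$. Off $\Delta$ we have $\iota=1\{U_0<U_1\}$, so this conditional expectation equals $w$. Since the first marginal does not depend on $T$, \eqref{diag} passes to the limit and gives $\bE[W;\Delta]=w_*\bP(\Delta)$. By Jensen's inequality and Lemma \ref{lower},
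\[
0\geq\bE\psi(W)\geq D(U)+\psi(w_*)\bP(\Delta)=D(U)\geq0\,.
\]
All these are equalities. Thus $\psi(w)$ is integrable, and strict convexity forces $W=w$. So $(U,W_T)$ converges in law to $(U,w)$. Since $w$ is a function of $U$, approximating it by continuous functions gives convergence in probability. \done

For a tail variable $F$ and any bijection $\pi$ of $\bZ$, let $\phi_t(\pi)$ be the expectation of $F$ for the process started from $\pi$ at time $t$. If $(P_t)$ is the semigroup, then $\phi_s=P_{t-s}\phi_t$ for $s\leq t$.

\begin{lemma}\label{finite}
If $F$ is a tail variable with $\bE[F\mid U]=0$, then $\bE_\sigma F=0$ for every finitely supported $\sigma$.
\end{lemma}

\proofof{Lemma \ref{finite}} Let $\mu_T$ be the law of $(\tau,Z_T)$ and $\mu$ the law of $U$. The kernels $R_i$, and functions on $\bR^\bZ$, act on the second coordinate of $(\tau,Z_T)$. Call a family of signed measures $(m_T)$ \emph{macroscopic} if for each $\epsilon>0$ there is a bounded continuous $g$ on $\bR^\bZ$ with
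\[
\limsup_{T\to\infty}\|m_T-g\mu_T\|\leq\epsilon\,,
\]
where $\|\cdot\|$ is the total variation norm. We claim that each $R_i$ preserves this property. By translation invariance we may take $i=0$. Since $R_0$ is a contraction, we may take $m_T=g\mu_T$.

Write $g_+$ and $g_-$ for the values of $g$ at $\hat z$ and $s_0\hat z$. For bounded continuous $h$, the definition of $R_0$ gives
\[
\|(g\mu_T)R_0-h\mu_T\|=\bE\Big[\big|q(1-W_T)g_--W_Th_+\big|+\big|W_Tg_++(1-W_T)\big((1-q)g_--h_-\big)\big|\Big]\,,
\]
with $z=Z_T$. By Proposition \ref{ratio} this converges to $\|g^*-h\|_{L^1(\mu)}$, where $g^*=g$ on $\Delta$ and, off $\Delta$,
\[
g^*_+=q\,\frac{1-w}{w}\,g_-\,,\qquad g^*_-=\frac{w}{1-w}\,g_++(1-q)g_-\,.
\]
Here $g^*_+=0$ if $q=0$. The quotients make sense because $\psi(w)<\infty$, and $g^*\in L^1(\mu)$. Choosing $h$ close to $g^*$ proves the claim.

By \eqref{sym}, the laws of $(\tau,Z_T)$ under $\bP_\sigma$ are therefore macroscopic. Now $\bE_\sigma F=\bE_\sigma\phi_\tau(\pi_\tau)$, and $\phi_\tau(\pi_\tau)$ is a bounded function of $(\tau,Z_T)$. Up to an error $\epsilon\|F\|_\infty+o(1)$, this expectation equals
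\[
\bE[g(Z_T)\phi_\tau(\pi_\tau)]=\bE[g(Z_T)F]\,,
\]
which converges to $\bE[g(U)F]=0$. \done

\subsection{From finite permutations to the whole past}
At a positive time, $\pi_t$ is not finitely supported, so Lemma \ref{finite} does not yet give $F=0$. We close this gap with the analyticity in time of one-dimensional local dynamics, in the manner of Araki \cite{a}.

\proofof{Theorem \ref{asep}} Subtracting a bounded Borel function of $U$, we may assume that $\bE[F\mid U]=0$. (Define the $U_i$ by upper limits, so that they depend only on the tail.) Call an operator $K$ \emph{local} on a finite interval $J$ if
\[
Kf(\pi)=\sum_\sigma k_\sigma(\pi)f(\pi\circ\sigma)\,,
\]
where $\sigma$ runs over the permutations of $J$ and the $k_\sigma$ are bounded functions of $\pi|_J$. Such a $K$ commutes with $R_i$ unless $\{i,i+1\}$ meets $J$. Hence the commutator $[\calL,K]$ is local on an interval of $|J|+2$ sites, and its norm on bounded functions is at most $2(|J|+1)\|K\|$. The iterated commutators $K_0=K$, $K_{n+1}=[\calL,K_n]$ thus satisfy $\|K_n\|\leq c^{n+1}n!$, with $c=c(K)$.

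For $s\leq s'\leq t$,
\[
P_{s'}KP_{t-s'}-P_sKP_{t-s}=\int_s^{s'}P_z[\calL,K]P_{t-z}\,dz\,.
\]
Indeed, this holds when only finitely many bonds carry clocks. By the graphical construction it passes to the limit on bounded functions of finitely many sites. Both sides are finite signed kernels, so it holds on all bounded measurable functions.

Apply this identity to $\phi_t$. It shows that $u_K(s)=\bE[(K\phi_s)(\pi_s)]$ is smooth, with $n$-th derivative $u_{K_n}$. By the bound on $\|K_n\|$, it is real analytic on $[0,\infty)$. Its derivatives at $0$ are the numbers $(K_n\phi_0)({\rm id})$. Each is a finite linear combination of values $\phi_0(\sigma)=\bE_\sigma F$, which vanish by Lemma \ref{finite}. So $u_K\equiv0$.

Taking $K$ to be multiplication by a bounded function of finitely many sites, we conclude that $\phi_s(\pi_s)=0$ almost surely. By the Markov property, $\phi_s(\pi_s)$ is the conditional expectation of $F$ given the history up to time $s$. Letting $s\to\infty$ gives $F=0$ almost surely under $\bP$.

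Lemma \ref{finite}, applied to indicators, shows that a $\bP$-null tail event is $\bP_\sigma$-null. So the speeds exist, and $F=0$, almost surely under every $\bP_\sigma$. The formula for the total variation distance follows as in the proof of Corollary \ref{second}. \done

\end{document}
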